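\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\matZ}{\mathbb{Z}}
\newcommand{\matR}{\mathbb{R}}
\newcommand{\matC}{\mathbb{C}}
\newcommand{\matH}{\mathbb{H}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title[Surface bundles and hyperbolic four-manifolds]{Surface bundles \\ and hyperbolic four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give obstructions to the existence of a hyperbolic metric on a surface bundle over a surface, addressing Reid's conjecture. Fibrewise covers of torus or sphere bundles with uniform branching index at least $16$ are never hyperbolic. For any hyperbolic bundle, the monodromy on spinor-valued cohomology is a maximal representation, the projection is not homotopic to an area non-increasing map, and monodromy orbits of curves grow at most quadratically. The conjecture itself is not settled.
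\end{abstract}

\maketitle

Reid's conjecture \cite{Reid} predicts that no closed hyperbolic four-manifold is a surface bundle over a surface. Such a bundle would be symplectic \cite{Thu}, so by Taubes' theorem \cite{Tau} the statement would follow from LeBrun's conjecture \cite{LeB} that hyperbolic four-manifolds have vanishing Seiberg--Witten invariants. However, Stover \cite{Sto} found a hyperbolic orbifold with symplectic underlying space, and Lin and Martelli \cite{LM} found examples whose singular set is just a smooth surface with cone angle $\pi$. It is therefore desirable to have obstructions that use the fibration itself, and do not depend on LeBrun's conjecture.

The natural test cases are the atoroidal bundles of Kent and Leininger \cite{KL}, which arise as fibrewise branched covers of torus bundles with three marked points on each fibre. Many of them have signature zero, by work of Lafont, Miller and Ruffoni, and Kent and Leininger have shown that many are not hyperbolic. Whether any of them is hyperbolic is left open in \cite{KL}, to whose introduction we refer for both results.

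Throughout, bundles are smooth, and their fibre and base are closed, connected and oriented. A \emph{multisection} is a non-empty closed embedded surface transverse to the fibres. Our first result has no hypothesis on the base or on the monodromy.

\begin{thm}\label{branched:thm}
Let $X$ be a torus bundle or a sphere bundle over a surface, and let $S\subset X$ be a multisection. Let $E\to X$ be a finite cover branched along $S$, with the same branching index $m\geq 16$ at all points above $S$. Then $E$ is not homotopy equivalent to a closed hyperbolic manifold.
\end{thm}

In particular, the Kent--Leininger construction never gives a hyperbolic manifold when it is performed with uniform branching index $m\geq16$. The proof gives an inequality for orbifolds of the kind studied in \cite{LM}, with the cone angle $\pi$ replaced by $2\pi/m$; see Corollary \ref{orbifold:cor}.

Our second result concerns arbitrary bundles. A spin structure on a closed hyperbolic four-manifold $M$ lifts the holonomy to $\mathrm{Spin}(4,1)\subset \mathrm{SU}(2,2)$, and so defines a flat Hermitian bundle $V$ of signature $(2,2)$. Every $M$ has a finite cover which is spin, and a finite cover of a surface bundle is a surface bundle.

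\begin{thm}\label{general:thm}
Let $M$ be a closed hyperbolic four-manifold, and suppose that $\pi\colon M\to B$ is a surface bundle with fibre $F$.
\begin{enumerate}
\item If $M$ is spin, then for every flat unitary bundle $U$ of rank $r$ the action of $\pi_1(B)$ on $H^1(F;V\otimes U)$ is a maximal representation into $\mathrm U(p,p)$, where $p=2r|\chi(F)|$.
\item For every hyperbolic metric on $B$, with area form $dA$, and every smooth map $u\colon M\to B$ homotopic to $\pi$, we have
\[
\int_M|u^*dA|^2>\vol(M).
\]
In particular, $u$ strictly increases the area of some tangent plane.
\item For every essential closed curve $a\subset F$ and every metric on $F$, the number of $\gamma\in\pi_1(B)$ whose monodromy takes $a$ to a curve homotopic to one of length at most $L$ is $O(L^2)$.
\end{enumerate}
\end{thm}

These results fall short of Reid's conjecture. We have not derived a contradiction from the conditions in Theorem \ref{general:thm}, and Theorem \ref{branched:thm} says nothing about small or non-uniform branching indices. Nor do they decide whether a closed hyperbolic four-manifold can be symplectic.

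The tools come from earlier work. Part (1) combines the Weitzenb\"ock formula of Matsushima and Murakami \cite{MM} with the twisted signature theorem \cite{Lus,Mey}; the key point is that the intersection form with coefficients in $V\otimes U$ is \emph{definite}. Part (2) applies LeBrun's estimate to both orientations of $M$, an idea used for surface bundles by Kotschick \cite{Kot}. Part (3) is a length--area argument, suggested by Mitra's ladders \cite{Mit}. Theorem \ref{branched:thm} rests on the three-dimensional collar theorem of Gehring and Martin \cite{GM}.

\vspace{0.3cm}

\textit{Organization of the paper.} Section \ref{definite:sec} proves the definiteness of the twisted intersection form. Theorem \ref{general:thm} is proved in Section \ref{bundles:sec}. Section \ref{orbifolds:sec}, which can be read independently, treats orbifolds and proves Theorem \ref{branched:thm}.

\section{A definite intersection form}\label{definite:sec}

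Let $M=\matH^4/\Gamma$ be a closed oriented hyperbolic four-manifold. We will use the standard identities
\begin{equation}\label{GB:eq}
\vol(M)=\frac{4\pi^2}{3}\chi(M),\qquad \sigma(M)=0.
\end{equation}
The first also holds for closed hyperbolic orbifolds, with the orbifold Euler characteristic.

\subsection{The flat spinor bundle}
Assume in this section that $M$ is spin, that is, that $\Gamma$ lifts to $\mathrm{Spin}(4,1)$. This can be arranged in a finite cover, because the preimage of $\Gamma$ in $\mathrm{Spin}(4,1)$ is a finitely generated linear group, hence residually finite.

The spin representation $\matC^4$ defines the flat bundle $V$. Restricting it to $\mathrm{Spin}(4)$ identifies $V$ with the spinor bundle $S^+\oplus S^-$. In an orthonormal frame $e_1,\ldots,e_4$ with dual coframe $e^1,\ldots,e^4$, the flat connection is
\[
D=\nabla+\theta,\qquad \theta=\frac12\sum_i e^i\otimes\gamma_i.
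\]
Here $\nabla$ is the spin connection and $\nabla\theta=0$. The endomorphisms $\gamma_i$ are self-adjoint, exchange $S^+$ and $S^-$, and satisfy $\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}$. Changing the sign of the metric on $S^-$ gives a $D$-parallel Hermitian form of signature $(2,2)$.

Let $U$ be a flat unitary bundle of rank $r$. The same description applies to
\[
W=V\otimes U=W^+\oplus W^-,\qquad W^\pm=S^\pm\otimes U.
\]
The cup product and the parallel form define a non-degenerate Hermitian form on $H^2(M;W)$, whose signature we denote by $\sign(M;W)$.

\subsection{Vanishing and signature}
The next lemma is an instance of classical vanishing theorems \cite{MM,Rag}. We include its short proof.

\begin{lemma}\label{vanishing:lemma}
We have $H^k(M;W)=0$ for $k\neq2$.
\end{lemma}

\begin{proof}
Take adjoints with respect to the positive definite metric. On $W$-valued forms we have $d_D=d_\nabla+T$, where $T=\theta\wedge\cdot$. Since $\theta$ is parallel and self-adjoint,
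\[
d_\nabla T^*+T^*d_\nabla=\frac12\sum_i\gamma_i\nabla_{e_i}=-(d_\nabla^*T+Td_\nabla^*).
\]
The mixed terms in the Laplacian of $d_D$ therefore cancel, and
\[
\|d_D\alpha\|^2+\|d_D^*\alpha\|^2=\|d_\nabla\alpha\|^2+\|d_\nabla^*\alpha\|^2+\|T\alpha\|^2+\|T^*\alpha\|^2.
\]
So every harmonic form satisfies $T\alpha=0$. In degree zero this forces $\alpha=0$, because $\gamma_i$ is invertible.

In degree one, write $\alpha=\sum e^i\otimes\alpha_i$. The equation $T\alpha=0$ says that $\gamma_i\alpha_j=\gamma_j\alpha_i$. For $i\neq j$ we deduce
\[
\gamma_j\alpha_j=\gamma_j\gamma_i\gamma_j\alpha_i=-\gamma_i\alpha_i.
\]
Applying this to three distinct indices gives $\gamma_i\alpha_i=0$ for every $i$, so $\alpha=0$. Degrees three and four follow by Poincar\'e duality.
\end{proof}

We now recall the twisted signature theorem \cite{Lus,Mey}. Let $\mathcal W$ be a flat bundle with a parallel non-degenerate Hermitian form over a closed oriented manifold $Y$ of even dimension. Split it orthogonally as $\mathcal W^+\oplus\mathcal W^-$, with the form positive on the first summand and negative on the second. Then, up to a sign depending on conventions,
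\begin{equation}\label{signature:eq}
\sign(Y;\mathcal W)=\int_Y L(Y)\sum_k2^k\big(\ch_k\mathcal W^+-\ch_k\mathcal W^-\big).
\end{equation}
When $Y$ is a surface the cup product is skew-Hermitian, and we multiply it by $i$ before taking its signature.

\begin{prop}\label{definite:prop}
The space $H^2(M;W)$ has dimension $4r\chi(M)$, and its intersection form is definite.
\end{prop}

\begin{proof}
The dimension is given by Lemma \ref{vanishing:lemma}, since $W$ has rank $4r$. The bundles $S^\pm$ have rank two and trivial determinant, and $c_2(S^-)-c_2(S^+)$ is the Euler class of $M$. Moreover $\ch U=r$. Hence \eqref{signature:eq} gives
\[
|\sign(M;W)|=4r\left|\int_M c_2(S^-)-c_2(S^+)\right|=4r\chi(M).\qedhere
\]
\end{proof}

\section{Hyperbolic surface bundles}\label{bundles:sec}

Suppose now that $\pi\colon M\to B$ is a surface bundle with fibre $F$. Since $M$ is aspherical and $\chi(M)=\chi(F)\chi(B)$ is positive, both $F$ and $B$ have genus at least two. We have an exact sequence
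\[
1\longrightarrow N\longrightarrow\Gamma\longrightarrow\pi_1(B)\longrightarrow1,\qquad N=\pi_1(F).
\]

\subsection{The monodromy is maximal}
Let $\calH=\calH^+\oplus\calH^-$ be a flat Hermitian bundle of signature $(p,q)$ over $B$, split as above. The Milnor--Wood inequality states that
\begin{equation}\label{MW:eq}
|\deg\calH^+|\leq\tfrac12\min(p,q)\,|\chi(B)|.
\end{equation}
The holonomy of $\calH$ is called \emph{maximal} when equality holds; see \cite{BIW}.

\begin{proof}[Proof of Theorem \ref{general:thm}(1)]
Every non-trivial element of $N$ is loxodromic. If its translation length is $\ell$, its eigenvalues on $W=V\otimes U$ have modulus $e^{\pm\ell/2}\neq1$. Hence $H^0(F;W)=0$, and by duality $H^2(F;W)=0$.

The groups $H^1(F;W)$ thus form a flat Hermitian bundle $\calH$ over $B$, of some signature $(p,q)$ with $p+q=4r|\chi(F)|$. The Leray spectral sequence has a single non-zero row. It gives an isomorphism $H^2(M;W)\cong H^1(B;\calH)$, which preserves the intersection forms up to an overall sign.

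Since $\calH$ is flat, $\deg\calH^-=-\deg\calH^+$. Formula \eqref{signature:eq} on $B$ and Proposition \ref{definite:prop} now give
\[
4|\deg\calH^+|=|\sign(B;\calH)|=4r\chi(M)=(p+q)|\chi(B)|.
\]
Comparing with \eqref{MW:eq} we get $p+q\leq2\min(p,q)$. So $p=q$, and \eqref{MW:eq} is an equality.
\end{proof}

\begin{cor}
For every flat unitary bundle $U$, no non-trivial element of $\pi_1(B)$ has an eigenvalue of modulus one on $H^1(F;V\otimes U)$.
\end{cor}

\begin{proof}
The representation stays maximal under the inclusion $\mathrm U(p,p)\subset\mathrm{Sp}(4p,\matR)$. By \cite{BILW}, a maximal symplectic representation is Anosov: each non-trivial element expands one Lagrangian subspace and contracts a transverse one.
\end{proof}

\subsection{The harmonic norm of the fibre}
Let $e\in H^2(M;\matR)$ be minus the Euler class of the vertical tangent bundle, and let $f$ be minus the pull-back of the Euler class of $B$. Thus $f$ is Poincar\'e dual to $|\chi(B)|\,[F]$. The splitting of $TM$ into vertical and horizontal planes gives
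\[
f^2=0,\qquad e\cdot f=\chi(M),\qquad e^2=3\sigma(M)=0.
\]
We identify cohomology classes with their harmonic representatives and write $\|\cdot\|$ for the $L^2$ norm.

We use two facts from \cite{LeB}. Suppose that $M$ is hyperbolic with $b^+(M)\geq2$, and let $\phi\neq0$ be a self-dual harmonic two-form. First, if $c$ is the first Chern class of a spin$^c$ structure with non-zero Seiberg--Witten invariant, then
\begin{equation}\label{LeBrun:eq}
-4\sqrt2\int_M|\phi|\leq4\pi\,c\cdot[\phi].
\end{equation}
This is the estimate of \cite[Section 3]{LeB} for scalar curvature $-12$ and vanishing Weyl curvature. Second, $|\phi|$ is not constant; this is a theorem of Armstrong \cite{Arm}, see \cite[Section 2]{LeB}.

\begin{prop}\label{norm:prop}
We have $\frac13\chi(M)<\|f\|^2<3\chi(M)$.
\end{prop}

\begin{proof}
Write $\chi=\chi(M)$. Since $b_1(M)\geq4$ and $\sigma(M)=0$, we have $b^\pm(M)\geq2$. Thurston's construction \cite{Thu} gives a symplectic form with canonical class $K=e+f$, and by \cite{Tau} we may take $c=-K$ in \eqref{LeBrun:eq}.

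Let $\phi$ be the self-dual part $K^+$, which is non-zero because $K^2=2\chi$. As $|\phi|$ is not constant, the Cauchy--Schwarz inequality is strict, and
\[
4\pi\|K^+\|^2<4\sqrt2\,\vol(M)^{1/2}\|K^+\|.
\]
By \eqref{GB:eq} this says that $\|K^+\|^2<\frac83\chi$. Therefore
\[
\|e+f\|^2=2\|K^+\|^2-K^2<\tfrac{10}3\chi.
\]
Reversing the orientation of $B$ reverses that of $M$ and replaces $f$ by $-f$. The same argument then gives $\|e-f\|^2<\frac{10}3\chi$. Adding the two inequalities, we get
\[
\|e\|^2+\|f\|^2<\tfrac{10}3\chi.
\]
On the other hand $\|e\|\,\|f\|\geq e\cdot f=\chi$. So $x=\|f\|^2/\chi$ satisfies $x+x^{-1}<\frac{10}3$, which means $\frac13<x<3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general:thm}(2)]
The closed form $u^*dA$ represents $2\pi f$, and harmonic forms minimize the $L^2$ norm in their class. Hence
\[
\int_M|u^*dA|^2\geq4\pi^2\|f\|^2>\frac{4\pi^2}3\chi(M)=\vol(M).
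\]
The form $u^*dA$ is decomposable, so $|u^*dA|$ is the largest factor by which $du$ multiplies the area of a plane. This factor must exceed one somewhere.
\end{proof}

\subsection{Orbits of curves}
The idea is that each short curve in the orbit of $a$ gives a short loop winding around the cover $\matH^4/\langle a\rangle$. Such a loop must come near the core geodesic, where there is only limited room.

\begin{proof}[Proof of Theorem \ref{general:thm}(3)]
Fix a finite symmetric generating set of $N$ and a point $o\in\matH^4$. We regard $a$ as a non-trivial element of $N$. Up to multiplying $L$ by a constant, we may measure a free homotopy class by the least word length in its conjugacy class. Below, $C_1,C_2,C_3$ are positive constants independent of $L$.

Let $A\subset\matH^4$ be the axis of $a$, let $\ell$ be its translation length, and let $P\colon\matH^4\to A\cong\matR$ be the nearest point projection. Let $\mathcal G$ be the graph with vertex set $\langle a\rangle\backslash\Gamma$, whose edges are given by right multiplication by the generators of $N$. Its connected components correspond bijectively to the elements of $\pi_1(B)$. For a vertex $x=\langle a\rangle g$, put $\rho(x)=d(go,A)$.

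The $R$-neighbourhood of the core geodesic in $\matH^4/\langle a\rangle$ has volume $\frac{4\pi}3\ell\sinh^3R$, and the points of the orbit $\Gamma o$ are uniformly separated. So there are $O(e^{3R})$ vertices with $\rho\leq R$, and
\begin{equation}\label{room:eq}
\sum_{\rho(x)\leq R}e^{-\rho(x)}\leq C_1e^{2R}.
\end{equation}
At distance $\rho$ from $A$ we have $|dP|=1/\cosh\rho$. Hence the increment of $P$ along an edge leaving $x$ has absolute value at most $C_2e^{-\rho(x)}$. The total increment along any closed path in $\mathcal G$ is an integer multiple of $\ell$.

Suppose that $\gamma\in\pi_1(B)$ has a lift $g\in\Gamma$ such that $g^{-1}ag$ has word length at most $L$. Up to inverting $\gamma$, these are the elements we wish to count. Reading this word from $\langle a\rangle g$ gives a closed path with increment $\pm\ell$ in the component of $\gamma$. Decomposing it into closed paths without repeated vertices, we find one, say $Z_\gamma$, with non-zero increment and at most $L$ vertices. Thus
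\[
\sum_{x\in Z_\gamma}e^{-\rho(x)}\geq\frac{\ell}{C_2}.
\]
Set $R=\log(2C_2L/\ell)$. The vertices with $\rho(x)>R$ contribute at most $\ell/(2C_2)$ to this sum, so those with $\rho(x)\leq R$ contribute at least $\ell/(2C_2)$. The paths $Z_\gamma$ lie in distinct components of $\mathcal G$. By \eqref{room:eq}, their number is at most $2C_1C_2e^{2R}/\ell=C_3L^2$.
\end{proof}

\section{Orbifolds and branched covers}\label{orbifolds:sec}

We call a cocompact lattice $\Lambda<\mathrm{Isom}(\matH^4)$ a \emph{$2\pi/m$-lattice} if it has torsion and every non-trivial point stabilizer is generated by a rotation of order $m$ about a plane. The quotient $\matH^4/\Lambda$ is then a closed manifold, with cone angle $2\pi/m$ along a closed totally geodesic surface. The $\pi$-orbifolds of \cite{LM} are the case $m=2$.

\subsection{Tubes around the singular surface}
We use the following theorem of Gehring and Martin \cite{GM}. If two rotations of $\matH^3$ of order $m\geq7$ generate a discrete group and their axes are at distance $d>0$, then
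\[
\cosh\frac d2\geq c_m:=\frac1{2\sin(\pi/m)}.
\]

\begin{prop}\label{tube:prop}
Let $\Lambda$ be a $2\pi/m$-lattice with $m\geq7$. Let $\Sigma$ be the singular surface of $\matH^4/\Lambda$, and let $\chi(\Lambda)$ be the orbifold Euler characteristic. Then
\[
\frac{c_m^3-1}{m}\,|\chi(\Sigma)|\leq\chi(\Lambda).
\]
\end{prop}

\begin{proof}
The planes covering $\Sigma$ are pairwise disjoint and locally finite. By cocompactness, two distinct ones $\Pi,\Pi'$ are at distance $d>0$.

In the hyperboloid model they span three-dimensional subspaces of $\matR^{4,1}$, which have a common non-zero vector $v$. Since $d>0$, this vector is spacelike. The rotations about $\Pi$ and $\Pi'$ fix $v$, so they generate a discrete group of isometries of the hyperplane $H=v^\perp\cap\matH^4$. Their axes in $H$ are the lines $\Pi\cap H$ and $\Pi'\cap H$. The nearest point projection onto $H$ is $1$-Lipschitz and maps each plane to its line, so the lines are also at distance $d$. We conclude that $\cosh(d/2)\geq c_m$.

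Hence $\Sigma$ has an embedded open tubular neighbourhood of radius $R$, where $\cosh R=c_m$. In Fermi coordinates its volume is
\[
2\pi|\chi(\Sigma)|\cdot\frac{2\pi}m\int_0^R\cosh^2t\,\sinh t\,dt=\frac{4\pi^2}3\cdot\frac{c_m^3-1}m\,|\chi(\Sigma)|.
\]
This is at most the total volume $\frac{4\pi^2}3\chi(\Lambda)$.
\end{proof}

\begin{cor}\label{orbifold:cor}
Let $X$ be the underlying space of $\matH^4/\Lambda$, where $\Lambda$ is a $2\pi/m$-lattice with $m\geq7$. Then
\begin{equation}\label{orbifold:eq}
\left(\frac{m^2}{8\pi^3}-1\right)|\chi(\Sigma)|<\chi(X).
\end{equation}
In particular, a given closed four-manifold $X$ underlies only finitely many such orbifolds with $m\geq16$ up to isometry, and none if $\chi(X)\leq0$.
\end{cor}

\begin{proof}
Substitute $\chi(\Lambda)=\chi(X)+(1-\frac1m)|\chi(\Sigma)|$ in Proposition \ref{tube:prop} and use $c_m>m/(2\pi)$. This gives \eqref{orbifold:eq}.

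Since $8\pi^3<249<16^2$, the left-hand side is positive when $m\geq16$. For fixed $X$ the inequality then bounds both $m$ and $|\chi(\Sigma)|$, and hence the volume. By Wang's theorem \cite{Wang}, there are finitely many hyperbolic four-orbifolds of bounded volume.
\end{proof}

\subsection{Proof of Theorem \ref{branched:thm}}
Let $B$ be the base of the bundle $X$, and suppose that $E$ is homotopy equivalent to a closed hyperbolic manifold. Give $X$ the orbifold structure with local group $\matZ/m\matZ$ along $S$, and let $\Lambda$ be its orbifold fundamental group. Because the branching index is uniform, $E\to X$ is an orbifold covering, so $\pi_1(E)$ has finite index in $\Lambda$.

The manifold $E$ is a surface bundle over a finite cover of $B$. As in Section \ref{bundles:sec}, its fibre and base have genus at least two. It follows that $\chi(B)<0$, so $\chi(X)\leq0$, and every component of $S$ has negative Euler characteristic. It also follows that there is an exact sequence
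\[
1\longrightarrow N_0\longrightarrow\Lambda\longrightarrow\pi_1(B)\longrightarrow1,
\]
where $N_0$ is a cocompact Fuchsian group all of whose cone points have order $m$.

The group $\Lambda$ acts by conjugation on the normal core of $\pi_1(E)$. By Mostow rigidity this gives a homomorphism $\Lambda\to\mathrm{Isom}(\matH^4)$ with finite kernel, whose image is a cocompact lattice. Every finite subgroup of $\Lambda$ lies in $N_0$, and $N_0$ has no non-trivial finite normal subgroup. So the kernel is trivial, and we regard $\Lambda$ as a lattice.

We claim that it is a $2\pi/m$-lattice. Every non-trivial finite subgroup of $\Lambda$ lies in a unique maximal one $C\cong\matZ/m\matZ$. In the orbifold universal cover of $X$, each non-trivial element of $C$ fixes exactly one point of each fibre, and these points form a lift of one component $S_j$ of $S$. Consequently:
\begin{itemize}
\item the conjugacy classes of the groups $C$ correspond bijectively to the components $S_j$;
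\item the normalizer $\Lambda_C$ of $C$ is an extension of $\pi_1(S_j)$ by $C$;
\item the centralizer of any non-trivial element of $C$ is a finite index subgroup of $\Lambda_C$.
\end{itemize}

In a cocompact lattice, the centralizer of an element of finite order acts cocompactly on its fixed subspace. Here that centralizer is virtually the fundamental group of a closed surface, so the fixed subspace is a plane. Thus all the non-trivial elements of $C$ are rotations about one plane $\Pi_C$. Point stabilizers are finite, so by maximality $C$ is the full stabilizer of every point of $\Pi_C$. This proves the claim.

The stabilizer of $\Pi_C$ is $\Lambda_C$. The singular surface $\Sigma$ of $\matH^4/\Lambda$ therefore has one component with fundamental group $\pi_1(S_j)$ for each $j$, and $\chi(\Sigma)=\chi(S)$. The orbifolds $X$ and $\matH^4/\Lambda$ have the same orbifold Euler characteristic, since they have homotopy equivalent manifold covers of the same degree. Their underlying spaces then have the same Euler characteristic, namely $\chi(X)\leq0$. This contradicts Corollary \ref{orbifold:cor}.\qed

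\begin{remark}
The same proof applies when the fibre of $X$ has arbitrary genus $h$, the multisection $S$ meets it in $n$ points, and $m\geq7$. If $E$ is homotopy equivalent to a closed hyperbolic manifold, then \eqref{orbifold:eq} gives
\[
m^2<8\pi^3\left(1+\frac{2h-2}n\right),
\]
a bound that does not depend on the base or on the monodromy.
\end{remark}

\end{document}
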